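\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\HD}{H_{\rm D}}
\newcommand{\QD}{Q_{\rm D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{A functional--integral calculus of deficiency indices:\\
Which quantum Hamiltonians come from a path measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is investigated which self--adjoint extensions of a semibounded
Schr\"odinger operator on an open subset of $\mathbb{R}^d$ can be obtained
from a complex measure on paths. A necessary and sufficient condition is
proved for all extensions of finite rank, hence for all extensions if the
deficiency indices are finite. In the latter case the measure is constructed
from excursions whenever it exists. The r\^ole of the deficiency index $n$ is
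taken over by the number $p\le n$ of linearly independent non--negative
deficiency functions. Functional integration can reach every extension only if
$p=n\le 2$. On the line, $n\le2$ is also sufficient. For the one--dimensional
hydrogen atom the whole four--parameter family of Hamiltonians is represented
by a single Wiener integral without regularization.
\end{abstract}
\maketitle

\section{Introduction}

Consider a particle of unit mass in an open, possibly disconnected set
$\Omega\subseteq\mathbb{R}^d$ under the influence of a real potential $V$. We
make two assumptions. The potential is locally bounded on $\Omega$, so that its
singularities lie outside $\Omega$, and the operator $h:=-\Delta/2+V$ on
${\cal C}_0^\infty(\Omega)$ is bounded below. Functional analysis lists all
possible Hamiltonians: if $h$ has finite deficiency indices $(n,n)$, its
self--adjoint extensions in $L^2(\Omega)$ form an $n^2$--parameter family. The
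usual functional integral yields only one of them, the Friedrichs or Dirichlet
extension $\HD$,
\begin{equation}\label{FK}
(\ee^{-t\HD}f)(q)=\int\limits_{\{t<\zeta\}}\dd W_q[x]\;
\exp\Big\{-\int_0^t\dd s\,V(x(s))\Big\}\,f(x(t))\,.
\end{equation}
Here $W_q$ is the Wiener measure for paths starting at $q$, and $\zeta$ is the
time at which a path leaves $\Omega$.

A well--studied example is the one--dimensional hydrogen atom, with
$\Omega=\mathbb{R}\setminus\{0\}$, $V(q)=-\gamma/|q|$ and $n=2$. Fischer,
Leschke and M\"uller \cite{FLM} computed the Green functions of all its
Hamiltonians, whereas their functional integral gave $\HD$ alone. They posed the
problem of finding a systematic functional--integral counterpart of the calculus
of deficiency indices. This problem is the subject of the present paper.

To make it precise, we say that a semibounded self--adjoint extension $H$ of $h$
\emph{has a functional integral} if, for some $t>0$ and all $f,g\in L^2(\Omega)$,
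there is a complex measure $\nu_{g,f}$ on the product space $\Omega^{[0,t]}$ with
\begin{equation}\label{def}
\int\dd\nu_{g,f}[x]\prod_{i=0}^l\chi_i(x(t_i))
=\big\langle g,\chi_0\,\ee^{-(t_1-t_0)H}\chi_1\cdots
\ee^{-(t_l-t_{l-1})H}\chi_l\,f\big\rangle
\end{equation}
for all $0=t_0<\dots<t_l=t$ and all bounded Borel functions $\chi_i$. Scalar
products and forms are antilinear in the first argument. Neither positivity of
the measure nor continuity of the paths is demanded. The only constraint is the
finite total variation which every complex measure has.

Earlier work is mainly of two kinds. First, functional integrals are known for
particular models: the half--line and regularized singular potentials
\cite{EKS,FG}, the free particle with a four--parameter boundary condition
\cite{CFG}, and one point interaction in two or three dimensions
\cite{CKMV,Chen,Nakashima}. Jumps and phases at the boundary were proposed for
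general boundary conditions in Ref.~\onlinecite{ACM}, where a workable
prescription was obtained in special cases. Second, there is a rich theory of
those extensions whose semigroups are Markovian or preserve positivity. It
includes Feller's boundary theory \cite{Feller,ChenF,Posilicano}, It\^o's
synthesis of processes from excursions \cite{Ito,FT}, and lattice conditions on
the boundary values at the vertices of a graph \cite{KKVW,SV}. We know of no
earlier criterion for the existence of a complex measure in terms of the
boundary condition.

Theorem~1 provides such a criterion, in every dimension and for every potential
admitted above, when the extension has finite rank. Theorem~2 constructs the
measure when $n<\infty$. Together they solve the problem of
Ref.~\onlinecite{FLM} for finite deficiency indices, since every Hamiltonian is
either produced by the construction or shown to have no functional integral.
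Theorem~3 gives a closed formula for the hydrogen atom.

Our negative results concern measures. They do not exclude representations by
oscillatory integrals or by limits of time--sliced expressions whose total
variation diverges.

\section{Functional--analytic approach}

This section fixes a parametrization of the extensions, states the criterion and
draws its consequences. Since a constant added to $V$ is irrelevant, we assume
$h\ge1$. By a \emph{solution} we mean a continuous weak solution of
$(-\Delta/2+V)u=0$ in $\Omega$. The square--integrable solutions form the
deficiency space $\cN=\ker h^*$ of dimension $n\le\infty$. The cone of its
non--negative elements is denoted by $\cN_+$.

Let $\QD$ be the quadratic form of $\HD$. By the theory of Birman, Krein and
Vishik \cite{AS}, the form $Q$ of a semibounded self--adjoint extension $H$ is
\begin{equation}\label{BKV}
\cD(Q)=\cD(\QD)\dotplus\cM\,,\qquad
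Q(w+v)=\QD(w)+b(v)\,,\qquad w\in\cD(\QD),\ v\in\cM\,,
\end{equation}
with a subspace $\cM\subseteq\cN$ and a Hermitian form $b$ on $\cM$. We call
$\dim\cM$ the \emph{rank} of $H$. Every pair $(\cM,b)$ with $\dim\cM<\infty$
occurs. If $n<\infty$, all self--adjoint extensions are semibounded. Informally,
$\cM$ specifies the admitted boundary values and $b$ their energy.

For $\mu>0$ and $f,g\in L^2(\Omega)$ we put
\begin{equation}
G_\mu:=(\HD+\mu)^{-1},\qquad f^\mu:=f-\mu G_\mu f\,,\qquad
F_\mu(f,g):=\mu\langle f,g^\mu\rangle\,,
\end{equation}
and $F_\mu(f):=F_\mu(f,f)$. If $0\ne v\in\cN$, then $v\notin\cD(\QD)$, so that
$F_\mu(v)\uparrow\infty$ as $\mu\to\infty$ by the spectral theorem. Using
$\HD G_\mu v=v^\mu$ in (\ref{BKV}) one finds
\begin{equation}\label{split}
Q(w+v^\mu)+\mu\|w+v^\mu\|^2=\QD(w)+\mu\|w\|^2+b(v)+F_\mu(v)\,.
\end{equation}
This identity has two consequences. The first is
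\begin{equation}\label{min}
F_\mu(v)=\min_{w\in\cD(\QD)}\big\{\QD(w)+\mu\|w+v\|^2\big\}\,,\qquad v\in\cN\,.
\end{equation}
The second is Krein's formula. If $v_1,\dots,v_m$ is a basis of $\cM$ and $\mu$
is large, then
\begin{equation}\label{krein}
(H+\mu)^{-1}f=G_\mu f+\sum_{\alpha,\beta}v_\alpha^\mu\,
({\bf K}_\mu^{-1})_{\alpha\beta}\,\langle v_\beta^\mu,f\rangle\,,\qquad
({\bf K}_\mu)_{\alpha\beta}:=b(v_\alpha,v_\beta)+F_\mu(v_\alpha,v_\beta)\,.
\end{equation}

The criterion involves the order structure of $\cN$. If $v\in\cN$ obeys
$|v|\le u$ for some $u\in\cN_+$, there is a smallest such $u$ (see Sec.~III). We
call it the \emph{majorant} $[v]$ of $v$. Two elements of $\cN_+$ are
\emph{disjoint} if no non--zero element of $\cN_+$ lies below both.

\medskip\noindent{\bf Theorem 1.}
{\it An extension $H$ of finite rank has a functional integral if and only if
\begin{itemize}
\item[(a)] every $v\in\cM$ has a majorant,
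\item[(b)] $\cM$ has a basis whose majorants are mutually disjoint,
\item[(c)] $\sup_{\mu>0}\{F_\mu([v])-F_\mu(v)\}<\infty$ for every $v\in\cM$.
\end{itemize}
The measures then exist for all $t>0$. Conditions (a) and (c) are necessary for
infinite rank as well.}
\medskip

The proof occupies the last part of Sec.~III. Note that $b$ does not enter the
criterion. Since $\cM=\mathbb{C}u$ satisfies (a)--(c) for every non--zero
$u\in\cN_+$, we obtain the counterpart of the criterion $\cN=\{0\}$ for essential
self--adjointness.

\medskip\noindent{\bf Corollary 1.}
{\it Let $n\le\infty$. Then $\HD$ is the only extension with a functional
integral if and only if $\cN_+=\{0\}$.}
\medskip

Now let $n<\infty$, and let $p$ be the dimension of the span of $\cN_+$. We will
see in Sec.~III that this span has a basis $u_1,\dots,u_p$ of mutually disjoint
elements of $\cN_+$, that $[\sum a_ju_j]=\sum|a_j|u_j$ for any such basis, and
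that $u^\mu\ge0$ for $u\in\cN_+$. Because
$\partial_\mu F_\mu(u_j,u_k)=\langle u_j^\mu,u_k^\mu\rangle\ge0$, the limits
\begin{equation}
F_{jk}:=\lim_{\mu\to\infty}F_\mu(u_j,u_k)\in[0,\infty]
\end{equation}
exist. They form the Feller kernel of boundary theory \cite{Feller,ChenF}. For
$v=\sum a_ju_j$ one has
\[
F_\mu([v])-F_\mu(v)=\sum_{j\ne k}
\big(|a_ja_k|-{\rm Re}\,\bar a_ja_k\big)\,F_\mu(u_j,u_k)\,,
\]
and Theorem~1 takes the following form.

\medskip\noindent{\bf Corollary 2.}
{\it Let $n<\infty$. Then $H$ has a functional integral if and only if, after
multiplying the $u_j$ by suitable positive numbers, $\cM$ has a basis
\begin{equation}\label{blocks}
v_\alpha=\sum_{j\in I_\alpha}\theta_ju_j\,,\qquad|\theta_j|=1\,,\qquad
\alpha=1,\dots,m\,,
\end{equation}
with disjoint blocks $I_\alpha\subseteq\{1,\dots,p\}$, and $F_{jk}<\infty$ for
all $(j,k)\in\cE$. Here $\cE$ is the set of pairs from
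$I:=\bigcup_\alpha I_\alpha$ which lie in different blocks or have
$\theta_j\ne\theta_k$. In particular, all extensions have a functional integral
if and only if $p=n\le1$, or $p=n=2$ and $F_{12}<\infty$.}
\medskip

For the last statement, observe that $\cM=\cN$ qualifies only if $p=n$ and
$F_{jk}<\infty$ for $j\ne k$. Moreover, every subspace of $\mathbb{C}^2$ has a
basis with disjoint supports, whereas the plane $a_1+a_2+a_3=0$ in
$\mathbb{C}^3$ has none.

The following examples apply the criterion and show how each of its conditions
can fail.
\begin{itemize}
\item[(i)] \emph{One dimension.} Let $d=1$ and $n<\infty$. By Weyl's theory, $n$
is the number of limit--circle ends of the intervals which make up $\Omega$. Let
$y$ be such an end, $y'$ the other end of its interval, and $f\ge0$ a non--zero
test function on that interval. Near $y'$ the positive function $\HD^{-1}f$
solves the equation. Continue it to a solution $u$ on the interval, and put $u=0$
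elsewhere. This $u$ has no zero in the interval, since its restriction to the
part between a zero and $y'$ would be a non--zero element of $\cD(\QD)$ with
$\QD=0$. Thus each limit--circle end gives some $u_j\in\cN_+$.

A smooth cut--off splits $u_j$ into an element of $\cD(\HD)$ and a function
$f_j\ge0$ supported near that end. Since $|F_\mu(g,w)|\le\|g\|\,\|\HD w\|$, the
quantity
\[
F_\mu(u_j,u_k)=-\mu^2\langle f_j,G_\mu f_k\rangle+O(1)\,,\qquad j\ne k\,,
\]
is bounded above. Any $z\in\cN_+$ below both $u_j$ and $u_k$ obeys
$F_\mu(z)\le F_\mu(u_j,u_k)$ and therefore vanishes. Hence the $u_j$ are
disjoint, $p=n$, and $F_{jk}<\infty$ for $j\ne k$. \emph{On the line, all
extensions have a functional integral if and only if $n\le2$.} For instance, on
$\mathbb{R}\setminus\{0,1\}$ with $V=1$, the space $\cM$ on which the four
one--sided boundary values sum to zero violates (b) only.

\item[(ii)] \emph{Point interactions} \cite{AGHH}. Let $V=1$ on
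$\mathbb{R}^d\setminus\{y_1,\dots,y_n\}$ with $d=2$ or $3$, and let $G$ be the
kernel of $(1-\Delta/2)^{-1}$. The functions $u_j=G(\cdot,y_j)$ span $\cN$, and
the resolvent identity gives $F_{jk}=G(y_j,y_k)<\infty$ for $j\ne k$. They are
disjoint as in (i). Hence every Hermitian coupling matrix $b$ on $\cM=\cN$, local
or not, gives a Hamiltonian with a functional integral.

\item[(iii)] \emph{Failure of (a).} On $\mathbb{R}^2\setminus\{0\}$ take
$V=1+\phi''(\vartheta)/[2r^2\phi(\vartheta)]$ in polar coordinates, with
$\phi=\exp(\cos2\vartheta)$. The angular operator
$-\partial_\vartheta^2+\phi''/\phi$ has eigenvalues
$0=\nu_0^2<\nu_1^2\le\dots$ and eigenfunctions $\phi_0=\phi,\phi_1,\dots$. The
space $\cN$ is spanned by the $K_{\nu_k}(\sqrt2\,r)\phi_k(\vartheta)$ with
$0\le\nu_k<1$, where $K_\nu$ is Macdonald's function. The trial function
$\phi\cos\vartheta$ is orthogonal to $\phi$ and gives
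\[
\nu_1^2\le\int\dd\vartheta\,\phi^2\sin^2\vartheta\Big/
\int\dd\vartheta\,\phi^2\cos^2\vartheta<1\,.
\]
Thus $2\le n<\infty$. A real solution containing a term with $k\ge1$ changes sign
for small $r$, because the terms with the largest $\nu_k$ dominate and are
orthogonal to $\phi$. So $p=1$, and only a one--parameter subfamily of the
$n^2$--parameter family has functional integrals.

\item[(iv)] \emph{Failure of (c).} On a half--plane with $V=1$ let $u'$ and $u''$
be the bounded solutions whose boundary values are the indicator functions of two
adjacent bounded intervals. They are disjoint elements of $\cN_+$, so that
$\cM=\mathbb{C}(u'-u'')$ satisfies (a) and (b). Condition (c) requires
$F_\mu(u',u'')$ to stay bounded. On boundary values, $F_\mu$ acts as the Fourier
multiplier $(\sqrt{\xi^2+2+2\mu}-\sqrt{\xi^2+2})/2$. Its convolution kernel
increases to $K_1(\sqrt2|s|)/(\sqrt2\pi|s|)$, which behaves like $1/(2\pi s^2)$
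near $s=0$. The double integral over the two intervals diverges, and (c) fails.
\end{itemize}

\section{Functional--integral approach}

\subsection{Boundary values along paths}

We first express the order structure of $\cN$ in terms of paths, by means of
Doob's transformation. Exhaust $\Omega$ by bounded smooth open sets $\Omega_i$
with $\overline{\Omega}_i\subset\Omega_{i+1}$ and exit times
$\tau_i\uparrow\zeta$. For a continuous function $f$ in the local Sobolev space
$H^1_{\rm loc}(\Omega)$ put
\[
(\Pi_if)(q):=\int\dd W_q[x]\;
\exp\Big\{-\int_0^{\tau_i}\dd s\,V(x(s))\Big\}\,f(x(\tau_i))\,.
\]
Since $h\ge1$, this function solves the equation in $\Omega_i$ with the boundary
values of $f$, see Ref.~\onlinecite{CZ}. The same reference contains (\ref{FK})
for $\Omega_i$, from which (\ref{FK}) for $\Omega$ follows by monotone
convergence. The map $\Pi_i$ preserves positivity and fixes solutions. On
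$\cD(\QD)$ it is the $\QD$--orthogonal projection onto the complement of
$H^1_0(\Omega_i)$. As the union of these Sobolev spaces is dense,
\begin{equation}\label{trace}
\Pi_i(w+v)\to v\quad\mbox{in }L^2(\Omega)\,,\qquad w\in\cD(\QD),\ v\in\cN\,.
\end{equation}

Fix a non--zero $u\in\cN_+$. The set $\{u>0\}$ is a union of components of
$\Omega$. On it, let $P_q$ be the law of Brownian motion with drift $\nabla\ln u$
up to its lifetime $\zeta$, and let $E_q$ denote the expectation. Girsanov's
formula gives
\begin{equation}\label{doob}
(\ee^{-t\HD}f)(q)=u(q)\,E_q\big[(f/u)(x(t));\,t<\zeta\big]\,,\qquad
(\Pi_if)(q)=u(q)\,E_q\big[(f/u)(x(\tau_i))\big]\,.
\end{equation}
``Almost surely'' (a.s.) will refer to $\int\dd q\,P_q$. Since
$\|\ee^{-t\HD}u\|\to0$, the lifetime is a.s.\ finite.

Let $\cN_u$ consist of those $v\in\cN$ for which $|v|$ is bounded by a multiple
of $u$. For $v\in\cN_u$ the sequence $(v/u)(x(\tau_i))$ is a bounded martingale.
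Its limit $\hat v$ is the \emph{boundary value} of $v$. By the Markov property,
\begin{equation}\label{bv}
v(q)=u(q)E_q[\hat v]\,,\quad
(\ee^{-t\HD}v)(q)=u(q)E_q[\hat v;\,t<\zeta]\,,\quad
v^\mu(q)=u(q)E_q[\ee^{-\mu\zeta}\hat v]\,.
\end{equation}
Let $\Phi:\mathbb{C}^2\to\mathbb{C}$ be continuous and positively homogeneous of
degree one, and let $v,v'\in\cN_u$. Then
\begin{equation}\label{calc}
z:=\lim_{i\to\infty}\Pi_i\Phi(v,v')\ \in\cN_u\,,\qquad
\hat z=\Phi(\hat v,\hat v')\,.
\end{equation}
Indeed, by (\ref{doob}) and bounded convergence the limit exists pointwise and
equals $u(q)E_q[\Phi(\hat v,\hat v')]$. It is a locally bounded limit of
solutions, hence a solution. Finally, $(z/u)(x(\tau_i))$ is the conditional
expectation of $\Phi(\hat v,\hat v')$ given the path up to $\tau_i$, and so
converges to it.

Taking $\Phi=|\cdot|$ shows that $[v]=\lim\Pi_i|v|$ is the smallest solution
above $|v|$ and has boundary value $|\hat v|$. Taking the minimum of the moduli
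shows that two non--negative elements of $\cN_u$ are disjoint if and only if their
boundary values have disjoint supports. From (\ref{bv}) we also get
\begin{equation}\label{dom}
|v^\mu|\le[v]^\mu\,,\qquad |F_\mu(v,v')|\le F_\mu([v],[v'])\,.
\end{equation}

Disjoint bases will be produced by the function
$\Phi_0(a,a'):=(|a|-|a'|)^+\sgn a$, where $\sgn a:=a/|a|$ and $\sgn0:=0$.

\medskip\noindent{\bf Lemma.}
{\it A finite--dimensional space $X$ of complex random variables which is closed
under $\Phi_0$ has a basis with mutually disjoint supports.}
\medskip

To prove this, choose $0\ne a\in X$ whose support $S$ is minimal up to null sets.
This is possible because the dimension is finite. For $a'\in X$ and $c>0$ the
support $\{|a|>c|a'|\}$ of $\Phi_0(a,ca')$ is then either null or all of $S$.
Hence $|a'/a|$ is constant on $S$. The same holds with $a'+a$ and $a'+{\rm i}a$
in place of $a'$, so $a'/a$ itself is constant on $S$. Thus $X$ is the direct sum
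of $\mathbb{C}a$ and the subspace of elements vanishing on $S$. The latter is
closed under $\Phi_0$, and induction completes the proof.

If $n<\infty$, the span of $\cN_+$ equals $\cN_u$, where $u$ is the sum of a basis
chosen from $\cN_+$. By (\ref{calc}) the Lemma applies to its boundary values.
Passing to majorants gives the basis $u_1,\dots,u_p$ with the properties used in
Sec.~II.

\subsection{Construction of the path measure}

Let $n<\infty$, let $H\ne\HD$ satisfy the condition of Corollary~2, and choose
$u:=\sum_{j\in I}u_j$. On components of $\Omega$ where $u=0$, the operator $H$
acts as $\HD$ by (\ref{krein}), so we discard them. The $\hat u_k$, $k\in I$, have
disjoint supports and sum to one. Exactly one of them therefore equals one on a
given path, and we call its index the \emph{exit} of the path.

By (\ref{bv}), the functions $\eta_s^j:=\HD\ee^{-s\HD}u_j$, $s>0$, are
non--negative. By (\ref{doob}), the finite measures $u\,\eta^j_s\,\dd q$ are
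carried into one another by the transition function of $P_q$, that is, they form
an entrance law. Such a law determines a $\sigma$--finite Markovian measure
${\sf n}_j$ on paths $x:\,]0,\zeta[\,\to\Omega$ with these one--time distributions
and this transition function \cite{GG}. We call these paths \emph{excursions from}
$j$. From ${\sf n}_j[\zeta>s,\ {\rm exit}\ k]=\langle\eta^j_s,u_k\rangle$ and
$\int_0^\infty\dd s\,\ee^{-\mu s}\eta_s^j=u_j^\mu$ one obtains
\begin{gather}
{\sf n}_j[1-\ee^{-\mu\zeta};\,{\rm exit}\ k]=F_\mu(u_j,u_k)\,,\quad
{\sf n}_j[{\rm exit}\ k]=F_{jk}\,,\quad
{\sf n}_j[\zeta;\,{\rm exit}\ k]=\langle u_j,u_k\rangle\,,\label{exc1}\\
{\sf n}_j\Big[\int_0^\zeta\dd s\,\ee^{-\mu s}(f/u)(x(s))\Big]
=\langle u_j^\mu,f\rangle\,.\label{exc2}
\end{gather}

With $\cE_{\alpha\beta}:=\cE\cap(I_\alpha\times I_\beta)$ we define a Hermitian
matrix and finite rates by
\begin{equation}\label{A}
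A_{\alpha\beta}:=-b(v_\alpha,v_\beta)
-\sum_{(j,k)\in\cE_{\alpha\beta}}\bar\theta_j\theta_kF_{jk}\,,\qquad
\rho_\alpha:=\sum_{\beta\ne\alpha}|A_{\alpha\beta}|
+\sum_\beta\sum_{(j,k)\in\cE_{\alpha\beta}}F_{jk}\,.
\end{equation}
A path starting at $q$ first follows $P_q$ until it exits, and is then assigned
the block containing its exit. From then on it is built along an auxiliary clock,
the \emph{local time}. While the current block is $\alpha$, two kinds of events
occur as independent Poisson point processes in local time.
\begin{itemize}
\item Excursions from $j\in I_\alpha$ occur with intensity ${\sf n}_j$. After an
excursion, the current block is the one containing its exit.
\item Jumps to a block $\beta\ne\alpha$ occur at rate $|A_{\alpha\beta}|$. They
take no time.
\end{itemize}
Jumps, and excursions from $j$ with exit $k$ where $(j,k)\in\cE$, are called
\emph{exceptional}. They occur at the finite rate $\rho_\alpha$, and only they can
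change the block. By the last identity in (\ref{exc1}), the durations of the
excursions have a finite sum over every bounded interval of local time. This sum
tends to infinity with the local time. Concatenation therefore gives a path
$x(t)$, $t\ge0$, whose values between excursions are immaterial. Let
$\mathbb{P}_q$ denote the underlying probability measure.

The weight of a path is
\begin{equation}\label{Z}
Z_t:=\sigma_t\,
\exp\Big\{\sum_\alpha(A_{\alpha\alpha}+\rho_\alpha)\,\ell_\alpha(t)\Big\}\,.
\end{equation}
Here $\ell_\alpha(t)$ is the local time spent in block $\alpha$ up to time $t$.
The phase $\sigma_t$ is the product of the following factors:
\begin{itemize}
\item $\theta_k$, if the initial piece has ended with exit $k$;
\item $\bar\theta_j\theta_k$ for each completed excursion from $j$ with exit $k$;
\item $\sgn A_{\alpha\beta}$ for each jump from $\alpha$ to $\beta$;
\item $\bar\theta_j$, if an excursion from $j$ is in progress at time $t$.
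\end{itemize}
Completed excursions which are not exceptional contribute the factor one, so the
product is finite.

\medskip\noindent{\bf Theorem 2.}
{\it For $t>0$, $f\in L^2(\Omega)$ and almost every $q$,
\begin{equation}\label{main}
(\ee^{-tH}f)(q)=u(q)\int\dd\mathbb{P}_q\;Z_t\,\frac{f(x(t))}{u(x(t))}\,,
\end{equation}
and the integral converges absolutely. The measure
$\int\dd q\,\overline{g(q)}\,u(q)\,Z_t\,(f/u)(x(t))\,\dd\mathbb{P}_q$ satisfies
(\ref{def}).}
\medskip

We prove this by computing the Green function. Let $U_\alpha$ be the mean of
$\int_0^\infty\dd t\,\ee^{-\mu t}Z_t\,(f/u)(x(t))$ for a path which starts in
block $\alpha$ without an initial piece. Until the first exceptional event, the
elapsed time is a subordinator in the local time $\ell$. It is independent of the
local time at which that event occurs, and by (\ref{exc1}) its Laplace exponent is
\[
\Lambda_\alpha:=\sum_{j,k\in I_\alpha,\ (j,k)\notin\cE}F_\mu(u_j,u_k)\,.
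\]
No exceptional event occurs before $\ell$ with probability
$\ee^{-\rho_\alpha\ell}$. Together with the discount $\ee^{-\mu t}$ and the
exponential in (\ref{Z}), this gives the mean factor $\ee^{-D_\alpha\ell}$, where
$D_\alpha:=\Lambda_\alpha-A_{\alpha\alpha}$.

We now use the compensation formula \cite{RY}: the mean of a sum of predictable
terms over the points of a Poisson process equals the mean of the corresponding
integral against the intensity. By (\ref{exc2}), the excursions up to and
including the first exceptional event contribute
$D_\alpha^{-1}\langle v_\alpha^\mu,f\rangle$ to $U_\alpha$. After that event the
construction starts afresh, which contributes
$D_\alpha^{-1}\sum_\beta C_{\alpha\beta}U_\beta$ with
\[
C_{\alpha\beta}:=(1-\delta_{\alpha\beta})A_{\alpha\beta}
+\sum_{(j,k)\in\cE_{\alpha\beta}}\bar\theta_j\theta_k
\big(F_{jk}-F_\mu(u_j,u_k)\big)\,.
\]
With ${\bf D}:={\rm diag}(D_\alpha)$, Eq.~(\ref{A}) gives
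${\bf D}-{\bf C}={\bf K}_\mu$. Summation over the number $l$ of exceptional events
therefore yields
\begin{equation}\label{neumann}
U_\alpha=\sum_\beta\sum_{l=0}^\infty
\big(({\bf D}^{-1}{\bf C})^l\,{\bf D}^{-1}\big)_{\alpha\beta}
\langle v_\beta^\mu,f\rangle
=\sum_\beta({\bf K}_\mu^{-1})_{\alpha\beta}\langle v_\beta^\mu,f\rangle\,.
\end{equation}
The series converges for large $\mu$, because ${\bf C}$ stays bounded while
$\Lambda_\alpha\ge F_\mu(u_j)\to\infty$ for $j\in I_\alpha$. Adding the initial
piece with the help of (\ref{bv}), we find that the Laplace transform of the
right--hand side of (\ref{main}) is $G_\mu f+\sum_\alpha v_\alpha^\mu U_\alpha$.
This is Krein's formula (\ref{krein}).

To justify the interchanges, perform the computation first with $|Z_t|$ and $|f|$,
where all terms are non--negative. This replaces $\theta_j$ by $1$ and the
off--diagonal $A_{\alpha\beta}$ by their moduli, while $\cE$ is kept. The result is
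finite, being the resolvent of the extension $\tilde H$ associated with these data
by (\ref{blocks}) and (\ref{A}). Fubini's theorem then applies to the original
computation.

It remains to invert the Laplace transformation. The times covered neither by the
initial piece nor by an excursion form a Lebesgue null set. This set is shifted by
the duration of the initial piece, which has a density by (\ref{bv}) and, given
the exit, is independent of what follows. Hence a fixed $t$ a.s.\ avoids it. By
the compensation formula and the Markov property of ${\sf n}_j$ and $P_q$, the rest
of the piece in progress at time $t$ has the law $P_{x(t)}$, given the past.
Afterwards the Poisson processes start afresh. Thus the future path, with the
weight $Z_{t+s}/Z_t$, is a copy of the whole construction started at $x(t)$.

It follows that the right--hand side of (\ref{main}) defines a semigroup of
kernels, first with $|Z_t|$ and then with $Z_t$. Uniqueness of Laplace transforms,
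applied to countably many indicator functions, identifies these semigroups with
$\ee^{-t\tilde H}$ and $\ee^{-tH}$ for almost every $t$. Every $t>0$ is a sum of
two such times, which proves (\ref{main}). Repeated use of the Markov property
gives (\ref{def}) and completes the proof of Theorem~2.

The concatenation of excursions is due to It\^o \cite{Ito}, and entrance laws of
the above type were used for Markovian extensions in
Refs.~\onlinecite{FT,ChenF}. The additional ingredients here are the
transformation by $u$, which absorbs an arbitrarily singular potential, and the
weight (\ref{Z}).

\subsection{The one--dimensional hydrogen atom}

By Example~(i), Theorem~2 covers every Hamiltonian of the hydrogen atom. Here one
can even work with the Wiener measure itself. Let $V(q)=-\gamma/|q|$ with
$\gamma\ne0$, and write a wave function as
$\Psi(r):=(\varphi(r),\varphi(-r))^{\sf T}$, $r>0$. The extensions $H_{\bf B}$ are
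given by the boundary conditions \cite{FLM}
\begin{equation}\label{bc}
\lim_{r\downarrow0}\big\{\Psi'(r)+2\gamma\ln(|\gamma|r)\,\Psi(r)\big\}
={\bf B}\,\Psi(0)\,.
\end{equation}
The self--adjoint $2\times2$ matrix ${\bf B}$ may have the eigenvalue $+\infty$,
which stands for a Dirichlet condition on the corresponding component. For this
eigenvalue we read $\ee^{-L\infty}$ as $1$ if $L=0$ and as $0$ if $L>0$.

Let $L_{t,q}[x]$ be the occupation density of a Wiener path. It is a.s.\ H\"older
continuous and compactly supported in $q$, see Ref.~\onlinecite{RY}. Hence, with
$\Theta$ the unit--step function,
\begin{equation}
J_t[x]:=\int_{\mathbb{R}}\frac{\dd q}{|q|}\,
\Big(L_{t,q}[x]-\Theta(1-|\gamma q|)\,L_{t,0}[x]\Big)
\end{equation}
converges absolutely. It is a finite part of the divergent integral
$\int_0^t\dd s/|x(s)|$, of the kind studied in Refs.~\onlinecite{Yamada,BY}.

\medskip\noindent{\bf Theorem 3.}
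{\it For every ${\bf B}$, every $t>0$, every square--integrable $\Psi$ and almost
every $r>0$,}
\begin{equation}\label{hydrogen}
(\ee^{-tH_{\bf B}}\Psi)(r)=\int\dd W_r[x]\;
\ee^{\gamma J_t[x]}\;\ee^{-L_{t,0}[x]\,{\bf B}}\;\Psi(|x(t)|)\,.
\end{equation}

For the proof we diagonalize ${\bf B}$ and consider one eigenvalue $\lambda$.
Since $L_{t,0}=0$ holds a.s.\ exactly for the paths which avoid the origin, the
case $\lambda=\infty$ is (\ref{FK}). For finite $\lambda$ we regard the scalar
$\Psi$ as an even function on $\mathbb{R}$ and put
\[
Y_\epsilon(q):=\sgn(q)\ln\big(|\gamma|\max\{|q|,\epsilon\}\big)\,,\qquad
V_\epsilon:=\lambda\delta-\gamma Y_\epsilon'\,.
\]
Thus $V_\epsilon$ is the bounded function $-\gamma\Theta(|q|-\epsilon)/|q|$ plus
$(\lambda-2\gamma\ln(|\gamma|\epsilon))\delta$. For such potentials the
Feynman--Kac formula holds with $L_{t,0}$ as the time integral of $\delta$, see
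Ref.~\onlinecite{BM}. Its exponent tends a.s.\ to $\gamma J_t-\lambda L_{t,0}$ as
$\epsilon\downarrow0$.

The functions $Y_\epsilon-Y_1$ converge in $L^2(\mathbb{R})$, and
\[
\Big|\int\dd q\;Y\,(|\varphi|^2)'\Big|
\le2\,\|Y\|\,\|\varphi\|^{1/2}\|\varphi'\|^{3/2}\,.
\]
Hence the forms of $-\Delta/2+V_\epsilon$ are uniformly bounded below and converge
in norm on $H^1(\mathbb{R})$ to a closed form, so that the semigroups converge. The
same uniform lower bound for $2V_\epsilon$ bounds the second moments of the
Feynman--Kac weights with respect to the finite measure
$|g(r)\Psi(x(t))|\,\dd r\,\dd W_r$, for any $g\in L^2$. The weights are therefore
uniformly integrable, and the limit passes under the integral.

To identify the limiting operator, let $\varphi$ be an even function in its
domain. Test functions supported away from the origin show that the operator acts
as $h^*$. An even test function equal to one near the origin gives, after
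integration by parts,
\[
\varphi'(\epsilon)+2\gamma\ln(|\gamma|\epsilon)\,\varphi(0)\to\lambda\varphi(0)\,.
\]
This is (\ref{bc}), because $\varphi(\epsilon)-\varphi(0)=O(\sqrt\epsilon)$. Since
one self--adjoint operator cannot properly contain another, (\ref{hydrogen})
follows.

\subsection{Proof of Theorem 1}

The proof rests on the known relation between path measures and semigroups
dominated by a positive one \cite{BG,JO}. Its last step adapts the ideal property
of the form domain from the theory of domination \cite{HSU,Ouhabaz}. We derive
what is needed of both.

\medskip\noindent\emph{Sufficiency.}
Let $v_1,\dots,v_m$ be a basis as in (b). For $\alpha\ne\beta$ disjointness gives
$[v_\alpha\pm v_\beta]=[v_\alpha]+[v_\beta]$. Averaging (c) over the two signs
shows that
\[
\big\{F_\mu([v_\alpha])-F_\mu(v_\alpha)\big\}
+\big\{F_\mu([v_\beta])-F_\mu(v_\beta)\big\}+2F_\mu([v_\alpha],[v_\beta])
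\]
is bounded in $\mu$. By (\ref{dom}) all three terms are non--negative, so each is
bounded.

Define an extension $\tilde H$ by the space spanned by the $[v_\alpha]$ and the
form $\tilde b([v_\alpha],[v_\beta]):=-c$ for all $\alpha,\beta$. If $c$ is large,
the matrices in (\ref{krein}) obey
\[
({\bf K}_\mu)_{\alpha\alpha}\ge(\tilde{\bf K}_\mu)_{\alpha\alpha}\,,\qquad
|({\bf K}_\mu)_{\alpha\beta}|\le-(\tilde{\bf K}_\mu)_{\alpha\beta}
\quad(\alpha\ne\beta)\,.
\]
As $\mu\to\infty$ the diagonal entries diverge and the others stay bounded.
Expanding about the diagonal, we find
$|({\bf K}_\mu^{-1})_{\alpha\beta}|\le(\tilde{\bf K}_\mu^{-1})_{\alpha\beta}$ for
large $\mu$. Now (\ref{krein}) and (\ref{dom}) give
$|(H+\mu)^{-1}f|\le(\tilde H+\mu)^{-1}|f|$. Since
$\ee^{-tH}=\lim_l(1+tH/l)^{-l}$ strongly,
\[
|\ee^{-tH}f|\le\ee^{-t\tilde H}|f|\,.
\]
Consequently, the cylinder set function defined by (\ref{def}) is dominated by the
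one for $\tilde H$, $|g|$ and $|f|$. The latter is a finite positive measure by
Kolmogorov's theorem. Hence the former extends to a complex measure, for every $t$.

\medskip\noindent\emph{Necessity, Step 1: a bound on the Green function.}
Suppose that $H$, of arbitrary rank, has a functional integral. By elliptic
regularity $T_s:=\ee^{-sH}$ maps $L^2(\Omega)$ continuously into the continuous
functions, so it has a locally square--integrable kernel. For an operator $T$ with
a locally integrable kernel, let $|T|$ be the operator with kernel $|T(q,q')|$.
Then
\begin{equation}\label{reg}
\big\|\,|T|\,\big\|=\sup\sum_{i,j}|\langle 1_{X_i}g,T\,1_{X_j}f\rangle|\,,
\end{equation}
where the supremum runs over finite Borel partitions $\{X_i\}$ of $\Omega$ and
bounded, compactly supported unit vectors $f,g$.

The variation of $\nu_{g,f}$ over cylinder sets is a supremum of moduli of bounded
sesquilinear forms, and it is finite for all $f,g$. By the uniform boundedness
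principle it is at most $\ee^{\omega t}\|f\|\,\|g\|$ for some $\omega\ge0$. The
marginal at the times $0,t/l,\dots,t$ then gives
$\|\,|T_{t/l}|^l\|\le\ee^{\omega t}$. The restriction of $|T_{t/l}|$ to a compact
set is bounded and self--adjoint, so its norm is at most $\ee^{\omega t/l}$.
Exhausting $\Omega$ and taking products, we obtain
\[
\big\|\,|T_s|\,\big\|\le\ee^{\omega s}
\]
for all positive rational multiples $s$ of $t$. By (\ref{reg}) and strong
continuity this holds for all $s>0$.

Put $R_\mu:=(H+\mu)^{-1}=G_\mu+S_\mu$. The range of $S_\mu$ lies in
$\ker(h^*+\mu)$. For large $\mu$, the functions $z$ in this space obey
\begin{equation}\label{decay}
|z(q)|\le C\,\ee^{-c_1\sqrt\mu}\,\|z\|
\end{equation}
with constants $C,c_1>0$ that are locally uniform in $q$. To see this, represent
$z(q)$ by the Feynman--Kac formula stopped on a small sphere around $q$. The
hitting point is uniformly distributed and independent of the hitting time, whose
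Laplace transform decays exponentially in $\sqrt\mu$. Averaging over a range of
radii gives (\ref{decay}).

Thus $S_\mu$ has a kernel with
$\|S_\mu(q,\cdot)\|=O(\ee^{-c_1\sqrt\mu})$ locally uniformly, while $G_\mu$ has a
non--negative kernel by (\ref{FK}). From (\ref{reg}) and the Laplace transformation
we conclude that
\begin{equation}\label{Rbound}
\big\|\,|R_\mu|\,\big\|\le(\mu-\omega)^{-1}\,.
\end{equation}

\medskip\noindent\emph{Step 2: two approximating forms.}
For complex $f$ and real $\psi$ define
\[
Q_\mu(f):=\mu\langle f,f-\mu R_\mu f\rangle\,,\qquad
\tilde Q_\mu(\psi):=\mu\langle\psi,\psi-\mu|R_\mu|\psi\rangle\,.
\]
By the spectral theorem, $Q_\mu(f)$ increases to $Q(f)$ if $f\in\cD(Q)$, and to
infinity otherwise. With $c:=2\omega$ and $\mu$ large, (\ref{Rbound}) and the
definitions give
\begin{equation}\label{forms}
\tilde Q_\mu(\psi)\ge-c\|\psi\|^2\,,\qquad
\tilde Q_\mu(|\psi|)\le\tilde Q_\mu(\psi)\,,\qquad
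\tilde Q_\mu(|f|)\le Q_\mu(f)\,.
\end{equation}
Let $\phi\in{\cal C}_0^\infty(\Omega)$ be real. The kernel of $|R_\mu|-G_\mu$ is
bounded in modulus by that of $|S_\mu|$. By symmetry of the latter,
\[
\mu^2\big\|\,|S_\mu|\,|\phi|\,\big\|
\le\mu^2\int\dd q\,|\phi(q)|\,\|S_\mu(q,\cdot)\|\to0\,.
\]
Since $F_\mu(\psi,\phi)=\langle\psi,\mu G_\mu h\phi\rangle$, it follows that
\begin{equation}\label{local}
\lim_{\mu\to\infty}\tilde Q_\mu(\psi,\phi)=\langle\psi,h\phi\rangle
\qquad\mbox{for all real }\psi\in L^2(\Omega)\,.
\end{equation}

\medskip\noindent\emph{Step 3: conditions (a) and (c).}
Let $f\in\cD(Q)$. We expand the first inequality in (\ref{forms}) for
$\psi=|f|-\phi$, use the third one, and let $\mu\to\infty$. By (\ref{local}),
\[
Q(f)\ge2\langle|f|,h\phi\rangle-\QD(\phi)-c\,\big\|\,|f|-\phi\big\|^2\,.
\]
Hence $\phi\mapsto\langle|f|,h\phi\rangle$ is bounded in the norm $\QD^{1/2}$, and
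equals $\QD(w,\phi)$ for some real $w\in\cD(\QD)$. Then $|f|-w$ is orthogonal to
the range of $h$. Letting $\phi$ tend to $w$, we arrive at
\begin{equation}\label{key}
|f|=w+z\,,\qquad z\in\cN\,,\qquad Q(f)\ge\QD(w)-c\|z\|^2\,.
\end{equation}

For $f=v\in\cM$, Eq.~(\ref{trace}) gives $z=\lim\Pi_i|v|\ge|v|$. This proves (a),
with $z=[v]$.

For $f=v^\mu$ we get the same $z$, by (\ref{trace}) and the positivity of $\Pi_i$.
Indeed, $\big|\,|v^\mu|-|v|\,\big|\le\mu|G_\mu v|$, and $|G_\mu v|$ lies in
$\cD(\QD)$ because $\ee^{-t\HD}$ preserves positivity. Combining (\ref{split}),
(\ref{key}) and (\ref{min}), we find for every $\mu>0$
\begin{align*}
b(v)+F_\mu(v)&=Q(v^\mu)+\mu\|v^\mu\|^2\\
&\ge\QD(w)+\mu\|w+[v]\|^2-c\|[v]\|^2\ \ge\ F_\mu([v])-c\|[v]\|^2\,.
\end{align*}
This proves (c).

\medskip\noindent\emph{Step 4: condition (b).}
Let $\tilde\cD$ be the set of real $\psi$ for which $\tilde Q_\mu(\psi)$ stays
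bounded as $\mu\to\infty$. By the three inequalities (\ref{forms}), in turn,
$\tilde\cD$ is a vector space, is closed under taking moduli, and contains $|f|$
for every $f\in\cD(Q)$. For $v,v'\in\cM$ it therefore contains $(|v|-|v'|)^+$,
which is the modulus of $f:=\Phi_0(v,v')$. Now
\begin{align*}
Q_\mu(f)-\tilde Q_\mu(|f|)=\mu^2\iint&\dd q\,\dd q'\,|f(q)|\,|f(q')|\\
&\times\Big\{|R_\mu(q,q')|
-{\rm Re}\big(\overline{\sgn v(q)}\,R_\mu(q,q')\sgn v(q')\big)\Big\}\,.
\end{align*}
The expression in braces is non--negative, and $|f|\le|v|$. The integral is thus at
most
\[
Q_\mu(v)-\tilde Q_\mu(|v|)\le Q(v)+c\|v\|^2\,.
\]
So $Q_\mu(f)$ stays bounded, which means that $f\in\cD(Q)$.

Finally let $\dim\cM<\infty$, and let $u$ be the sum of the majorants of a basis
of $\cM$. By (\ref{BKV}) and (\ref{trace}), $\lim\Pi_if$ belongs to $\cM$. By
(\ref{calc}), its boundary value is $\Phi_0(\hat v,\hat v')$. The boundary values
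of $\cM$ are therefore closed under $\Phi_0$, and the Lemma gives (b). This
completes the proof of Theorem~1.

\section{Discussion}

For finite deficiency indices the two approaches can now be compared item by item.
Functional analysis counts $n$ square--integrable solutions, and functional
integration counts $p$ exits. By (\ref{exc1}), square integrability of the $u_j$
appears on the path side as the finite mean duration which allows excursions to be
concatenated. The space $\cM$ tells which exits are glued together and with which
phases. The form $b$ supplies jump rates, further phases, and a weight per unit of
local time. Krein's formula becomes the sum (\ref{neumann}) over exceptional
events.

The restriction to $\HD$ found in Ref.~\onlinecite{FLM} is thus removed. It
disappears once the divergent potential term is replaced by its finite part and the
local time at the origin is weighted with the matrix ${\bf B}$. Complete agreement
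between the two approaches is nevertheless special. It always fails for
$3\le n<\infty$, and by Example~(iii) even an open set of extensions may be out of
reach. The criterion says nothing about which boundary condition describes a given
experiment. It does tell which ones can be treated by averaging an integrable
weight over paths.

Two questions are left open. For extensions of infinite rank we have proved
necessary conditions only, and one should expect $b$ to matter there. Also,
Example~(iv) has $n=\infty$. We have not given an example with $n<\infty$ in which
an off--diagonal entry of the Feller kernel is infinite.

\end{document}
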